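\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{de}{Definition}
\newtheorem{theo}{Theorem}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\bS{\mathbb{S}}
\def\cO{{\cal O}}
\def\Si{\Sigma^{\infty}}
\def\Sp{\Sigma^{\infty}_{+}}
\def\Sym{\mathrm{Sym}}
\def\Fr{\mathrm{Fr}}
\def\Aut{\mathrm{Aut}}
\def\id{\mathrm{id}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\fin{\hfill$\square$\par\medskip}

\begin{document}
\title{From moduli spaces of genus zero stable curves to an infinite delooping of the quasi-braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\begin{center}
{\bf Abstract}
\end{center}
The quasi-braid groups $J_n$, also called cactus groups, are the orbifold
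fundamental groups of the moduli spaces
$\overline{\cal M}_{0,n+1}(\R)/\Sigma_n$. We prove that the plus-construction
$BJ_\infty^+$ has the homotopy type of an infinite loop space, and we identify
this space. Its spectrum is an explicit $2$-local wedge, built from the
forgetful maps between the moduli spaces. The first summand is the sphere
spectrum, so the $2$-primary stable homotopy groups of spheres split off the
homotopy groups of $BJ_\infty^+$. This is a Barratt--Priddy--Quillen theorem
for a family of groups which has neither a braiding nor homological stability.
The same proof deloops the stabilized complex moduli spaces, without
localization. We also compute the homology of every $J_n$ with coefficients in
any field, and give a stable splitting of $BJ_n$.
\normalsize
\bigskip

This paper determines the stable homotopy type of the quasi-braid groups, in
the sense of the plus-construction. The group $J_n$ is generated by
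involutions $s_{p,q}$, $1\leq p<q\leq n$. Two generators commute when their
intervals are disjoint, and $s_{p,q}s_{k,l}=s_{p+q-l,p+q-k}s_{p,q}$ when
$[k,l]\subset[p,q]$. Let $J_\infty$ be the limit of the maps $J_n\to J_{n+1}$,
$s_{p,q}\mapsto s_{p,q}$. For the symmetric groups and the braid groups, the
corresponding plus-constructions are $\Omega_0^\infty S^\infty$ and
$\Omega^2_0S^2$ (cf.\ \cite{bp}, \cite{se}).

Kapoudjian \cite{kap} raised the problem of delooping the quasi-braid groups
and the towers of real moduli spaces, and proposed a single delooping for a
dyadic stabilization. For the pure groups such a delooping cannot exist
(\S4.3). We stabilize instead by adding marked points, and we then obtain
infinitely many deloopings. (The double covers used in \cite{kap} lead to the
subgroups generated by the $s_{p,q}\neq s_{1,n}$. These have the same limit
$J_\infty$.)

To state the result, write $\cO(I)$ for the real moduli space of genus zero
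stable curves marked by a finite set $I$ and a root; it is a point if
$|I|\leq 2$. Forgetting points maps $\cO(n)$ to $\prod_{I\in\pi}\cO(I)$ for
every partition $\pi$ of $\{1,\ldots,n\}$. Define spectra, localized at $2$, by
\begin{equation}\label{defE}
E(n)=\mathrm{fibre}\Big(\Sp\cO(n)\longrightarrow
\holim_{|\pi|\geq2}\ \Sp\prod_{I\in\pi}\cO(I)\Big),
\qquad E_n=E(n)_{h\Sigma_n},
\end{equation}
the limit being taken over the poset of partitions with at least two blocks.
Our main result (Theorem 3) is a homotopy equivalence
$$BJ_\infty^+\ \simeq\ \Omega^\infty_0\Big(\bigvee_{n\geq1}E_n\Big).$$
The left side is not localized. The spectrum $E_1$ is the sphere, $E_2$ is
trivial, and $E_3\simeq\Si\R P^\infty$. In particular
$BJ_\infty^+\to(B\Sigma_\infty^+)_{(2)}$ has a section. The same formula holds
for the complex moduli spaces, with no localization on either side.

For the pure quasi-braid groups, the homology is known from the work of
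Etingof, Henriques, Kamnitzer and Rains (\cite{ehkr}, \cite{ra}), and the
rational homotopy theory from that of Khoroshkin and Willwacher \cite{kw}. The
rational homology of $J_n$ follows from \cite{ehkr} by taking coinvariants.
The results on the integral homology of $J_n$ that we know of concern low
degrees: $H_1(J_n)=(\Z/2)^{n-1}$, and $H_2(J_n)$ was recently described by
Zhang \cite{zh}. Theorem 1 gives all degrees, over all fields. It is a rather
direct consequence of the geometry of the moduli spaces, and the main work lies
in Theorems 2 and 3.

The usual sources of deloopings are not available here. The elements
$s_{i,i+1}$ violate the braid relation, so $\coprod J_n$ is not a braided
monoidal groupoid. The first homology does not stabilize, which excludes the
method of Tillmann (\cite{ti}, \cite{bb}). We use instead a point of $\cO(n)$
fixed by a Sylow $2$-subgroup of $\Sigma_n$. A transfer then realizes the
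Eulerian idempotents of the homology of $\cO$ by equivariant stable maps, and
these split the Goodwillie tower of the free $\cO$-algebra on a connected space
(Theorem 2). Natural splittings of loop spaces by idempotents were studied in
another setting by Selick and Wu \cite{sw}. However, $\coprod BJ_n$ is the free
algebra on $S^0$. There the connectivity of the layers does not grow, and the
tower converges to a product which is too large. We overcome this by
constructing partial sections from the stages of the tower back to
$BJ_\infty^+$.

Section 1 presents the operad $\cO$ and computes the homology of $J_n$.
Section 2 treats free algebras on connected spaces. Section 3 proves the main
theorem. Section 4 gives some consequences and returns to the dyadic tower.

\section{The operad of genus zero stable curves}

\subsection{Gluing and forgetting}

We treat two cases together. In the {\it real case},
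$\cO(n)=\overline{\cal M}_{0,n+1}(\R)$ and $\Lambda=\Z_{(2)}$. In the
{\it complex case}, $\cO(n)=\overline{\cal M}_{0,n+1}(\C)$ and $\Lambda=\Z$. In
both cases $\cO(0)$ and $\cO(1)$ are points. Gluing roots to marked points
makes $\cO$ an operad, in which substitution of $\cO(0)$ forgets a point
(\cite{de}, \cite{ehkr}). Each $\cO(n)$ is a connected closed manifold, and
$\cO(2)$ is a point. The closures of the cells $x_1<\ldots<x_n$ are
associahedra, and form a non-symmetric suboperad of contractible spaces. Hence
an $\cO$-algebra has an underlying monoid, which is homotopy commutative.

{\bf Conventions.} We work in the $\infty$-categories of spaces and spectra
\cite{lu}, so algebras, group actions and natural transformations are homotopy
coherent. {\it All spectra are localized at $\Lambda$.} This applies to the
sphere $\bS$, to $\Si$, to $Q=\Omega^\infty\Si$ and to (\ref{defE}). Unless
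specified, homology has coefficients in a prime field which is a
$\Lambda$-algebra. These fields together detect equivalences of connective
spectra. The word $c$-connective means $(c-1)$-connected.

Put $X_n=\cO(n)_{h\Sigma_n}$. Then $M=\coprod_{n\geq0}X_n$ is the free
$\cO$-algebra on one point $x\in X_1$. Let $A$ be the unit component of its
group completion $M^{gp}=\Omega BM$, and let $\iota_m:X_m\to A$ be the map
$a\mapsto ax^{-m}$.

\medskip\noindent{\bf Theorem A} (McDuff--Segal \cite{ms}, Randal-Williams
\cite{rw}) {\it Let $M'=\coprod_{m\in\N}M'_m$ be a homotopy commutative monoid
with $\pi_0=\N$, and let $x\in M'_1$. The maps $a\mapsto ax^{-m}$ identify the
unit component of $\Omega BM'$ with the plus-construction of
$\hocolim_m M'_m$ along the commutator subgroup of $\pi_1$, which is perfect.}
\medskip

In the real case $X_n=BJ_n$, and multiplication by $x$ induces the standard map
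$J_n\to J_{n+1}$ (\cite{djs}, \cite{de}, \cite{hk}). Thus $A=BJ_\infty^+$.

\subsection{Homology of the quasi-braid groups}

This paragraph concerns the real case. Placing the root at infinity and
recording the positions of the marked points on the root component defines
Kapranov's blow-down map $\cO(n)\to\mathbb{P}(\R^n/\R)$. If the coordinates of
a point coincide according to the partition $\pi$, its fibre is
$\prod_{I\in\pi}\cO(I)$. Let $L_{\{1,\ldots,n\}}$ be the pull-back of the
tautological line bundle. For $2\leq|I|<n$, let $L_I$ be the real line bundle
of the boundary divisor indexed by $I$.

\begin{de}
A decorated forest is a finite, non-planar, rooted forest in which every
internal vertex $v$ has $k_v\geq3$ children and carries an integer $a_v$ with
$1\leq a_v\leq k_v-2$. An isolated leaf counts as a tree. The degree of the
forest is $\sum_v a_v$.
\end{de}

\noindent{\bf Theorem B} (Yuzvinsky \cite{yu}, Feichtner--Yuzvinsky \cite{fy};
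see \cite{ehkr}, \S5, for the passage to real points) {\it The space
$H^*(\cO(n),\F_2)$ has a basis consisting of the monomials
$\prod_v w_1(L_{I(v)})^{a_v}$, one for each decorated forest with leaves
labelled by $1,\ldots,n$. Here $I(v)$ is the set of leaves descending from
$v$.}

\begin{theo}
The group $J_n$ is $\Z[1/2]$-acyclic, and
$$H_i(J_n,\F_2)\cong\bigoplus_f H_{i-\deg f}(\Aut f,\F_2),$$
where $f$ runs over the decorated forests with $n$ unlabelled leaves.
\end{theo}

Proof: A finite subset of $\R$ with at least two points has at most two affine
symmetries. By induction, using the blow-down map, the stabilizers of
$\Sigma_n$ on $\cO(n)$ are therefore $2$-groups. So $X_n$ and the ordinary
quotient $\cO(n)/\Sigma_n$ have the same $\Z[1/2]$-homology. Consider
$$\cO(n)/\Sigma_n\longrightarrow\mathbb{P}(\R^n/\R)/\Sigma_n .$$
The target is the quotient of a simplex by an affine involution, so it is
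contractible. Each fibre is the quotient of some
$\prod_{I\in\pi}\cO(I)/\Sigma_I$, with $|\pi|\geq2$, by a group of order at
most two. By induction it is $\Z[1/2]$-acyclic. The Vietoris--Begle theorem
gives the first assertion.

The group $\Sigma_n$ permutes the basis of Theorem B, with stabilizers
$\Aut f$. Each monomial is the mod $2$ Euler class of the $\Aut f$-equivariant
bundle $\bigoplus_v L_{I(v)}^{\oplus a_v}$. The equivariant Euler class of this
bundle is a morphism
$$\F_2[\Sigma_n/\Aut f][-\deg f]\longrightarrow C^*(\cO(n),\F_2)$$
in the derived category of $\F_2[\Sigma_n]$. By Theorem B, the sum of these
morphisms is a quasi-isomorphism. Take the cohomology of $\Sigma_n$, apply
Shapiro's lemma, and dualize.\fin

The groups $\Aut f$ are products of iterated wreath products of symmetric
groups, so their homology is known. For example, $H_i(J_4,\F_2)$ has dimension
$2i+1$. The theorem also shows that $BJ_\infty^+$ is $2$-local. Thus in both
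cases {\it the space $A$ is $\Lambda$-local}.

\subsection{Symmetric stable multiplications}

\begin{lem}
The map $\Sp\cO(r)\to\bS$ has a $\Sigma_r$-equivariant section $s_r$.
Consequently, the $r$-fold product of an $\cO$-algebra $V$ in spectra extends
naturally to a map $(V^{\wedge r})_{h\Sigma_r}\to V$.
\end{lem}

Proof: Let $p$ be a prime which is not invertible in $\Lambda$. The curve
marked by the $p$-th roots of unity is a point of $\cO(p)$ fixed by a
$p$-cycle. Composing this operation with itself gives a point of $\cO(p^a)$
fixed by the iterated wreath product. Combining such points by any operation
gives a point of $\cO(r)$ fixed by a Sylow $p$-subgroup $P$. With the transfer
we obtain an equivariant map $\bS\to\Sp(\Sigma_r/P)\to\Sp\cO(r)$ of degree
$[\Sigma_r:P]$ on $H_0$.

These indices generate the unit ideal of $\Lambda$, so some linear combination
has degree one. Its composite with $\Sp\cO(r)\to\bS$ is an equivalence, and we
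correct by the inverse to get $s_r$. Since $\cO(r)$ is connected, $s_r$ is
non-equivariantly homotopic to the inclusion of any point. This gives the
second assertion.\fin

\section{Free algebras on connected spaces}

\subsection{Stable splittings}

Let $\Fr(Z)=\bigvee_w\cO(w)_+\wedge_{h\Sigma_w}Z^{\wedge w}$ be the free
$\cO$-algebra on a spectrum $Z$. For a pointed space $Y$, let $F(Y)$ be the
$\cO$-algebra freely generated by $Y$, with the base point as unit. Thus
$F(K_+)=\coprod_w\cO(w)\times_{h\Sigma_w}K^w$ and $F(S^0)=M$. The functor $\Sp$
is symmetric monoidal and preserves colimits, and $\Sp Y=\bS\vee\Si Y$. Hence
there is a natural equivalence of $\cO$-algebras
\begin{equation}\label{snaith}
\Sp F(Y)\simeq\Fr(\Si Y)
\end{equation}
for all $Y$. This is the splitting of Snaith and Cohen--May--Taylor \cite{cmt},
proved in the manner of R.~Cohen \cite{co}. For $Y=S^0$ it presents $\Sp M$ as
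the free algebra on the class
$$y=x-1 .$$
The next lemma is a form of Dold's argument \cite{do}.

\begin{lem}
Let $V=\Fr(\bS x\vee Z)$, and write $V=\bigvee_m V_m$ according to the degree
in $x$. Naturally in $Z$, multiplication by $x$ is the inclusion of a summand
in $V_m\simeq V_{m-1}\vee\bar V_m$. Hence the map
$V\to V/(x-1)=\hocolim_mV_m$ has a natural section. The same holds for the
commutative operad in place of $\cO$.
\end{lem}

Proof: Let $\alpha$ be the automorphism of $V$ which fixes $Z$ and sends $x$ to
$x+1$. Expanding $(x+1)^{\wedge m}$ shows that $\alpha$ maps $V_m$ to
$\bigvee_{j\leq m}V_j$, with the identity as top component. Put
$\bar V_j=V_j/V_{j-1}$, and let $\beta_m:V_m\to\bigvee_{j\leq m}\bar V_j$ be
$\alpha$ followed by reduction modulo $x$. Since
$\alpha(vx)=\alpha(v)x+\alpha(v)$, we have $\beta_m\circ x\simeq\beta_{m-1}$.
The last component of $\beta_m$ is the quotient map. By induction $\beta_m$ is
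an equivalence. The inclusion of $\bigvee_m\bar V_m$ in $V$ gives the
section.\fin

The decomposition of $\Sp M$ by components and its decomposition
(\ref{snaith}) differ by $\alpha$. In particular,
\begin{equation}\label{top}
\mbox{the component $\Sp X_m$ projects identically to the $m$-th summand of
(\ref{snaith}).}
\end{equation}

\subsection{Taylor towers}

A symmetric sequence $N$ is a sequence of spectra $N(w)$ with
$\Sigma_w$-actions, which we also view as a functor on finite sets and
bijections. Put
$$N[Y]=\bigvee_w N(w)\wedge_{h\Sigma_w}Y^{\wedge w},\qquad
(N\otimes N')(I)=\bigvee_{I=I'\sqcup I''}N(I')\wedge N'(I''),$$
and $\Sym^rN=(N^{\otimes r})_{h\Sigma_r}$,
$\Sym N=\bigvee_{r\geq0}\Sym^rN$. If $N(0)=0$, then $\Sigma_r$ permutes the
summands of $N^{\otimes r}$ freely. In that case $\Sym^rN$ is also
$(N^{\otimes r})^{h\Sigma_r}$, and is the wedge of the spectra
$\bigwedge_{I\in\pi}N(I)$ over the partitions $\pi$ with $r$ blocks.

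\medskip\noindent{\bf Theorem C} (Goodwillie \cite{go}, see also \cite{lu},
\S6.1; Ahearn--Kuhn \cite{ak} for 3.) {\it
\begin{enumerate}
\item A functor $\Psi$ from pointed spaces to spaces or spectra has a universal
$w$-excisive approximation $\Psi\to P_w\Psi$. It depends only on the values of
$\Psi$ on highly connected spaces, and $P_w$ preserves finite limits. If, for
some $b$, a transformation is $(c(w+1)-b)$-connected on $c$-connective spaces
for all large $c$, then it induces an equivalence on $P_w$.
\item If $\Psi$ takes values in spectra and preserves filtered colimits, the
fibre $D_w\Psi$ of $P_w\Psi\to P_{w-1}\Psi$ is
$Y\mapsto\partial\Psi(w)\wedge_{h\Sigma_w}Y^{\wedge w}$, for a symmetric
sequence $\partial\Psi$ natural in $\Psi$. One has $\partial(N[-])=N$.
\item The functor $Z\mapsto\Sp\Omega^\infty Z$ on spectra has a Taylor tower
$T_r(Z)$ with layers $(Z^{\wedge r})_{h\Sigma_r}$. If $Z$ is $c$-connective,
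$c\geq1$, the fibre of $\Sp\Omega^\infty Z\to T_r(Z)$ is $c(r+1)$-connective.
The map $\delta_r:\Sp\Omega^\infty Z\to Z^{\wedge r}$ given by the diagonal and
the counit factors through $T_r(Z)$, and is the transfer on the $r$-th layer.
\end{enumerate}}

Call a functor $\Psi$ as in 2.\ {\it convergent} if the $\partial\Psi(w)$ are
connective and the fibre of $\Psi(Y)\to P_w\Psi(Y)$ is $c(w+1)$-connective
whenever $Y$ is $c$-connective, $c\geq1$. It is enough that $\Psi$ be defined
on connected spaces. The functors $N[-]$ with $N$ connective are convergent.
So are retracts, extensions and smash products of convergent functors.
Smashing the towers shows that
$\partial(\Psi\wedge\Psi')=\partial\Psi\otimes\partial\Psi'$. A transformation
between convergent functors which is an equivalence on $\partial$ is an
equivalence on connected spaces.

\begin{lem}
Let $E$ be a connective symmetric sequence with $E(0)=0$, and let
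$G(Y)=\Omega^\infty E[Y]$. Then $\Sp G$ is convergent, and the maps $\delta_r$
induce an equivalence $\partial(\Sp G)\simeq\Sym E$.
\end{lem}

Proof: The functor $T_r(E[Y])$ is a finite extension of the functors
$(\Sym^jE)[Y]$, $j\leq r$. For $c$-connective $Y$, it differs from $\Sp G(Y)$
by a $c(r+1)$-connective fibre. Hence $\Sp G$ is convergent, and in each arity
$\partial(\Sp G)$ has a finite filtration with layers $\Sym^rE$. The diagonal
is symmetric, so $\delta_r$ induces
$\partial(\Sp G)\to(E^{\otimes r})^{h\Sigma_r}$. This map factors through the
$r$-th stage. On the $r$-th layer it is an equivalence, because the transfer
for a free permutation of summands identifies coinvariants with invariants in
homology. The total map is thus triangular with equivalences on the
diagonal.\fin

\subsection{A splitting criterion}

We write $E_{\leq n}$ for the part of a symmetric sequence $E$ in arities at
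most $n$.

\begin{pr}
Let $\Phi$ be a functor from connected pointed spaces to connected monoids.
Assume that:
\begin{enumerate}
\item[(i)] $\Sp\Phi(Y)\simeq N[Y]$ naturally, with $N$ connective and
$N(0)=\bS$;
\item[(ii)] for every $r$, the $r$-fold product extends to a natural map
$(\Sp\Phi)^{\wedge r}_{h\Sigma_r}\to\Sp\Phi$.
\end{enumerate}
Then $N$ has an equivariant summand $E$, with $E(0)=0$, whose homology is the
primitive part of $H_*(N)$, and the maps in (ii) induce an equivalence
$\Sym E\to N$. The projection $N\to E$ defines maps
$$\varphi_n:\Phi(Y)\longrightarrow G_n(Y):=\Omega^\infty E_{\leq n}[Y],
\qquad 1\leq n\leq\infty,$$
and each composite $\Sym(E_{\leq n})\to N\to\partial(\Sp G_n)$ is an
equivalence. The map $\varphi_\infty$ is a $\Lambda$-localization.
\end{pr}

Proof: (1) The product and the diagonal of $\Phi$ make $H=H_*(N)$ a connected
cocommutative bialgebra for $\otimes$. It is commutative by (ii). We recall how
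such a bialgebra decomposes in any characteristic (the Leray--Samelson theorem,
cf.\ \cite{am}).

For a partition $\pi$ of a non-empty set $I$, let $m_\pi$ and $\Delta_\pi$ be
the product and coproduct between $\bigotimes_{B\in\pi}H(B)$ and $H(I)$. Put
$u_\pi=m_\pi\Delta_\pi$. The bialgebra axioms give $\Delta_\pi m_\pi=\id$ and
$u_\pi u_\rho=u_{\pi\wedge\rho}$, where $\pi\wedge\rho$ is the common
refinement. With $\mu$ the M\"obius function of the partition lattice, the
operators
$$\varepsilon_\pi=\sum_{\rho\leq\pi}\mu(\rho,\pi)\,u_\rho$$
are therefore orthogonal idempotents of sum $\id$. For the partition with one
block we get
\begin{equation}\label{euler}
\varepsilon=\sum_\rho(-1)^{|\rho|-1}(|\rho|-1)!\;u_\rho .
\end{equation}
For $|\pi|\geq2$ we have $u_\pi\varepsilon=\varepsilon u_\pi=0$. So
$\varepsilon$ projects onto the primitives and kills products. Since
$\varepsilon_\pi=m_\pi(\bigotimes_{B\in\pi}\varepsilon)\Delta_\pi$, the product
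identifies $H$ with the symmetric algebra on its primitives.

(2) Let $\bar N$ be the part of $N$ of positive arity. The diagonal and (ii)
give equivariant maps
$$\bar N\longrightarrow(\bar N^{\otimes r})^{h\Sigma_r}\simeq\Sym^r\bar N
\longrightarrow\bar N ,$$
whose composite induces $\sum_{|\rho|=r}u_\rho$. The coefficients in
(\ref{euler}) are integers, so $\varepsilon$ is induced by an equivariant
self-map $e$ of $\bar N$. The map from $\bar N$ to the wedge of the telescopes
of $e$ and $1-e$ is a homology isomorphism, hence an equivalence. Let $E$ be the
telescope of $e$. By (1), $\Sym E\to N$ is an equivalence.

(3) Let $p:H\to H_*(E_{\leq n})$ be the projection. Under Lemma 3, the map
induced by $\varphi_n$ on $H$ has components $p^{\otimes r}\Delta^{(r)}$, where
$\Delta^{(r)}$ is the iterated coproduct. Apply it to a product of $s$
primitives of arity at most $n$. Since $p$ kills the unit and all products, the
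result is zero for $r\neq s$. For $r=s$ it is the symmetrized tensor of these
primitives. So $\Sym(E_{\leq n})\to\partial(\Sp G_n)$ is an equivalence.

For $n=\infty$, this shows that $\Sp\varphi_\infty$ is an equivalence on
$\partial$. By convergence, $\varphi_\infty$ is a $\Lambda$-homology
isomorphism. Its source is simple, and its target is simple and
$\Lambda$-local.\fin

\subsection{The spectra $E(n)$}

From now on $E$ denotes the symmetric sequence (\ref{defE}), in either case.

\begin{theo}
\begin{enumerate}
\item For connected $Y$ there is a natural $\Lambda$-localization map
$F(Y)\to\Omega^\infty E[Y]$.
\item There is an equivariant equivalence $\Sp\cO\simeq\Sym E$. Hence
$$\Sp X_n\simeq\bigvee_{r_1+2r_2+\cdots=n}\ \bigwedge_k\
(E_k^{\wedge r_k})_{h\Sigma_{r_k}}.$$
\item In the real case,
$H_i(E_n,\F_2)\cong\bigoplus_\tau H_{i-\deg\tau}(\Aut\tau,\F_2)$, where $\tau$
runs over the decorated trees with $n$ unlabelled leaves.
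\end{enumerate}
\end{theo}

Proof: By (\ref{snaith}) and Lemma 1, Proposition 1 applies to $F$, with
$N=\Sp\cO$. For 1.\ and 2.\ it remains to identify the summand it produces with
(\ref{defE}).

The diagonal of $\Sp F(Y)$ is a map of $\cO$-algebras. On the generators
$\Si Y$ it is the sum of $v\mapsto v\wedge1$, of $v\mapsto1\wedge v$, and of
the reduced diagonal of $Y$. The last term raises the degree in $Y$ and does
not contribute to $\partial$. So the coproducts $\Delta_\pi$ are induced by the
forgetful maps.

Let $\mathrm{Prim}(\rho)$ be the tensor product of the spaces of primitives
over the blocks of $\rho$. The homology of the diagram in (\ref{defE}) is
$\pi\mapsto\bigoplus_{\rho\leq\pi}\mathrm{Prim}(\rho)$, with projections as
arrows. The summand indexed by $\rho$ is the right Kan extension of
$\mathrm{Prim}(\rho)$ from the object $\rho$. It has limit
$\mathrm{Prim}(\rho)$ and no higher limits. Thus $E(n)\to\Sp\cO(n)$ is, in
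homology, the inclusion of the primitives. Its composite with the projection to
the summand of Proposition 1 is an equivariant equivalence.

For 3., put $E'_k=\bigvee_\tau\Sigma^{\deg\tau}\Sp B\Aut\tau$, over the trees
with $k$ leaves. Substitute $E'_k$ for $E_k$ in the wedge of 2. By the Thom
isomorphism, its mod $2$ homology is the sum over forests in Theorem 1, that is,
$H_*(X_n,\F_2)$. The mod $2$ homology of $(Z^{\wedge r})_{h\Sigma_r}$ depends
only on the graded space $H_*(Z,\F_2)$. By induction on $n$, the spectra $E_n$
and $E'_n$ have the same mod $2$ Betti numbers.\fin

We have $E_1=\bS$. For $n\geq2$ there are no primitives in $H_0(\cO(n))$, so
$E_n$ is $1$-connective. As a summand of $\Sp X_n$, it has finite type over
$\Lambda$. In the real case its homotopy groups are finite, by Theorem 1.

\section{Delooping the stabilized moduli spaces}

\subsection{The approximations $A_n$}

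Since (\ref{snaith}) holds for all $Y$, the maps
$\varphi_n:F(Y)\to G_n(Y)=\Omega^\infty E_{\leq n}[Y]$ are defined for all $Y$.
From now on $n$ is finite.

\begin{lem}
The spaces $G_n(Y)$ have natural structures of grouplike $\cO$-algebras, for
which $\varphi_n$ and the projections $G_{n+1}\to G_n$ are algebra maps. On
$G_1=Q$ this is the usual structure, and $\varphi_1$ is induced by the map from
$\cO$ to the commutative operad.
\end{lem}

Proof: Let $L$ be the $\Lambda$-homology localization of spaces. By
Proposition 1, $\Sp\varphi_n$ is an equivalence on $P_n$. By convergence and
the Hurewicz theorem, $LF(Y)\to G_n(Y)$ is $(c(n+1)-1)$-connected for
$c$-connective $Y$, $c\geq2$. Since $G_n$ is $n$-excisive, $G_n\simeq P_nLF$.

Both $L$ and $P_n$ preserve finite products, which gives the algebra
structures. The shear map $(a,b)\mapsto(a,ab)$ is an equivalence for $LF$ on
connected spaces, hence for $P_nLF$ on all spaces. Finally, the usual algebra
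map $F\to Q$ agrees with $\varphi_1$, because both correspond to the identity
of $P_1\Si F=\Si$.\fin

These products need not be the loop sums of the spaces
$\Omega^\infty E_{\leq n}[Y]$. We write the former multiplicatively and the
latter additively. Let
$$A_n=\Omega_0^\infty(E_1\vee\ldots\vee E_n)$$
be the unit component of $G_n(S^0)$. It is a simple space with finitely
generated homotopy groups, and we choose a CW model with finite skeleta. The
algebra map $M\to G_n(S^0)$ induces $q_n:A\to A_n$, compatibly with the
projections $A_{n+1}\to A_n$.

\subsection{Stable sections}

\begin{pr}
The map $\Si q_n$ has a section $\sigma_n:\Si A_n\to\Si A$ such that
$\sigma_n\circ\Si(q_n\iota_n)\simeq\Si\iota_n$.
\end{pr}

Proof: (1) {\it The layers at $S^0$.} Write $G=G_n$, and let $W$ be the kernel
of $G\to Q$. Thus $W$ is a functor to grouplike monoids, and as a space
$W(S^0)=\Omega^\infty(E_2\vee\ldots\vee E_n)$. The $w$-th layers of $\Sp F$,
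$\Sp G$, $\Sp Q$ and $\Sp W$, evaluated at $S^0$, are spectra
$$\Sp X_w,\qquad{\cal R}_w,\qquad\Sp B\Sigma_w,\qquad{\cal U}_w .$$
Fix a prime $p$ which is not invertible in $\Lambda$. Taking $\F_p$-homology
and summing over $w$ gives algebras $H$, $R$, $C$ and $U$. They are graded by
the weight $w$ and by the homological degree. There are algebra maps
$$H\stackrel{\lambda}{\longrightarrow}R\stackrel{\pi}{\longrightarrow}C,
\qquad U\longrightarrow R .$$
By Proposition 1, $D_w\Sp F\to D_w\Sp G$ has a natural section. In particular
$\lambda$ is onto, and $R$ is graded commutative.

Include $Q$ as the first factor of $G$. Multiplication $Q\times W\to G$ is then
a natural equivalence, equivariant for the right action of $W$. So
$R\cong C\otimes U$ as a right $U$-module, and $\pi$ is reduction modulo the
positive weight part of $U$. By the graded Nakayama lemma, any homogeneous lift
of a basis of $C$ is a $U$-basis of $R$.

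(2) {\it A candidate for $\Sp A_n$.} By Lemma 2, choose a summand ${\cal C}_j$
of $\Sp B\Sigma_j$ complementary to $\Sp B\Sigma_{j-1}$. Lift it to $\Sp X_j$
by the section $s_j$ of Lemma 1. Lift ${\cal U}_i\to{\cal R}_i$ to $\Sp X_i$ by
the section in (1). Multiplying the lifts and using (\ref{snaith}) gives
$$\zeta:{\cal Z}=\bigvee_{i,j}{\cal C}_j\wedge{\cal U}_i\longrightarrow
\bigvee_w\Sp X_w\simeq\Sp M .$$
This map does not depend on $p$. The class $y$ has weight one, and $C$ is the
free $\F_p[y]$-module on $\bigoplus_jH_*({\cal C}_j)$. Therefore, by (1),
\begin{equation}\label{free}
\lambda\zeta_*\mbox{ induces an isomorphism }
\F_p[y]\otimes H_*({\cal Z})\cong R .
\end{equation}

(3) {\it The composite ${\cal Z}\to\Sp M\to\Sp A\to\Sp A_n$ is an
equivalence.} Here the middle map is given by the $\iota_m$. Filter
$H_*(G(S^0))$ by the kernels $I^w$ of its maps to $H_*((P_{w-1}\Sp G)(S^0))$.
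The natural sections of (1), with (\ref{snaith}), split the tower of $\Sp G$
and show that these maps are onto. Hence $I^w/I^{w+1}=R_w$. For
$h\in I^w\setminus I^{w+1}$, call its class in $R_w$ the symbol of $h$. An
element $a\in H_w$, viewed in $H_*(M)$ through (\ref{snaith}), maps to an
element of $I^w$ with class $\lambda(a)$.

Multiplication by $y=x-1$ is the value at $S^0$ of the natural product
$\Sp G\wedge\Si\to\Sp G$, and we have
$P_{w+1}(\Sp G\wedge\Si)=(P_w\Sp G)\wedge\Si$. So it maps $I^w$ to $I^{w+1}$,
and acts on the quotients as multiplication by $y$ in $R$. That multiplication
is injective by (\ref{free}).

Suppose that a non-zero $z\in H_*({\cal Z})$ maps to zero in $H_*(A_n)$, and
let $z'$ be its image in $H_*(G(S^0))$. The components of the powers of $x$
have homology $H_*(A_n)[x^{\pm1}]$, and the map to $H_*(A_n)$ sets $x=1$. Hence
$z'=hy$ for some $h$. By (\ref{free}), $z'$ has the symbol
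$\lambda\zeta_*(z_w)$, where $z_w$ is the non-zero component of $z$ of lowest
weight. So $h$ does not lie in all the $I^v$, and has a symbol too. Then
$\lambda\zeta_*(z_w)$ is $y$ times the symbol of $h$, which contradicts
(\ref{free}). Thus $H_*({\cal Z})\to H_*(A_n)$ is injective.

We now compare dimensions. We have $A_n\simeq Q_0S^0\times W(S^0)$, and
$\bigvee_j{\cal C}_j\simeq\Sp B\Sigma_\infty\simeq\Sp Q_0S^0$ by \cite{bp}. By
Lemma 3,
$$\bigvee_i{\cal U}_i\simeq
\bigvee_r\big((E_2\vee\ldots\vee E_n)^{\wedge r}\big)_{h\Sigma_r}.$$
As $E_2\vee\ldots\vee E_n$ is $1$-connective, this wedge has finite type. By
Theorem C.3, its Betti numbers are at least those of $W(S^0)$. So
$\dim H_d(A_n)\leq\dim H_d({\cal Z})<\infty$, and our injection is an
isomorphism. This holds for each $p$, and both spectra have finite type over
$\Lambda$. The composite is therefore an equivalence. It follows that
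$\Si q_n$ has a section $\sigma$.

(4) {\it Adjusting the section.} The map $q_n\iota_n$ is, up to translation,
the map from $X_n$ to the component of $x^n$ in $G(S^0)$. By (\ref{top}), the
composite
$$\Sp X_n\to\Sp G(S^0)\to(P_n\Sp G)(S^0)\simeq(P_n\Sp F)(S^0)\to\Sp X_n$$
is the identity. So $\Si(q_n\iota_n)$ has a retraction $\nu$. Omitting $\Si$
from the notation, the map $\sigma_n=\sigma+(\iota_n-\sigma q_n\iota_n)\nu$ has
both required properties.\fin

\subsection{From stable maps to unstable maps}

For a connected pointed space $K$, let $\Gamma(K)$ be the unit component of
$F(K_+)^{gp}$. We write $x\in F(K_+)$ for the base point of $K$. Then
$\Gamma(*)=A$. Let $\Phi(K)$ be the kernel of the split homomorphism
$\Gamma(K)\to A$. Multiplication gives a natural equivalence
$\Phi(K)\times A\simeq\Gamma(K)$. So $\Phi(K)$ is connected, and is a natural
retract of $\Gamma(K)$ as a space. The formula $k\mapsto kx^{-1}$ defines a
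natural pointed map $K\to\Phi(K)$.

\begin{pr}
The $\Lambda$-localization $L\Phi(K)$ is naturally equivalent to an infinite
loop space.
\end{pr}

Proof: We check the hypotheses of Proposition 1. Let
$\kappa:F(K_+)\to\Gamma(K)$ be the map $a\mapsto ax^{-m}$ on the $m$-th
component. By Theorem A, $\Sp\kappa$ is the quotient map
$$\Fr(\bS x\vee\Si K)\longrightarrow\Fr(\bS x\vee\Si K)/(x-1).$$
Grading by the degree in $K$ shows that $\Sp\Gamma=N'[-]$ with $N'$ connective.
Its retract $\Sp\Phi$ is thus convergent. The composites
$\Sp\Phi\to\Sp\Gamma\to D_w\Sp\Gamma\to D_w\Sp\Phi$ define a map to the product
of the layers, which on connected spaces is their wedge. This map is the
identity on $\partial$. Since also $\Phi(*)=*$, hypothesis (i) holds.

By Lemma 2, $\Sp\kappa$ has a natural section. Use it to lift $\Sp\Phi$ to
$\Sp F(K_+)$, and form the composite
$$(\Sp\Phi)^{\wedge r}_{h\Sigma_r}\to(\Sp F(K_+))^{\wedge r}_{h\Sigma_r}
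\to\Sp F(K_+)\stackrel{\kappa}{\to}\Sp\Gamma\to\Sp\Phi,$$
where the second map comes from Lemma 1. Since $F(K_+)$ is naturally homotopy
commutative, $\kappa$ is multiplicative up to natural homotopy. So this
composite extends the $r$-fold product of $\Phi$, and (ii) holds.\fin

We write $\eta:K\to QK$ for the unit.

\begin{co}
\begin{enumerate}
\item There are maps $r_m:QX_m\to A$ and $r_{n,m}:QA_n\to A_n$ such that
$$r_{n,m}\circ\eta\simeq\id,\qquad
q_n\circ r_m\simeq r_{n,m}\circ Q(q_n\iota_m).$$
For fixed $m$, the $r_{n,m}$ commute up to homotopy with the projections
$A_{n+1}\to A_n$.
\item If $K$ is a finite connected pointed complex, every pointed map $K\to A$
extends over $QK$.
\end{enumerate}
\end{co}

Proof: 1. By Proposition 3, the map $K\to L\Phi(K)$ extends naturally over
$QK$. Let $M'$ be an $\cO$-algebra such that the unit component $A'$ of its
group completion is $\Lambda$-local. A map $u:K\to M'$ extends to an algebra
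map $F(K_+)\to M'$, and so induces a loop map $\Gamma(K)\to A'$. We obtain
$$QK\longrightarrow L\Phi(K)\longrightarrow L\Gamma(K)\longrightarrow A' .$$
This map extends $k\mapsto u(k)u(*)^{-1}$, and is natural in $(K,M',u)$.

The inclusion $X_m\subset M$, with base point $x^m$, gives $r_m$. The inclusion
of the component of $x^m$ in $G_n(S^0)$ gives $r_{n,m}$, once this component is
identified with $A_n$ by multiplication by $x^{-m}$. The relations follow from
naturality and Lemma 4.

2. By Theorem A, $\Sigma A\simeq\hocolim_m\Sigma X_m$. Since $K$ is finite, the
composite $K\to A\to\Omega\Sigma A$ factors through some $\Omega\Sigma X_m$.
Compose with the retraction $\Omega\Sigma A\to A$. We find that the given map
factors through the loop map $\Omega\Sigma X_m\to A$ which extends $\iota_m$.
But $\iota_m$ factors through the loop map $\Phi(X_m)\to A$ of part 1. Hence
$K\to A$ factors through the infinite loop space $L\Phi(X_m)$, and so extends
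over $QK$.\fin

\subsection{The homotopy type of $A$}

In this paragraph all maps are pointed, and $K$ denotes a finite connected
complex. We choose a countable CW model for $A$. Since
$\Si A=\hocolim_n\Si X_n$, the stable class of a map $f:K\to A$ factors through
$\Si X_n$ for large $n$. Proposition 2 then gives
\begin{equation}\label{fixed}
\sigma_n\circ\Si(q_nf)\simeq\Si f\qquad\mbox{for all large }n.
\end{equation}

\begin{lem}
If $f,f':K\to A$ satisfy $q_nf\simeq q_nf'$ for all large $n$, then
$f\simeq f'$.
\end{lem}

Proof: By (\ref{fixed}), $f$ and $f'$ are stably homotopic. By compactness,
they are already stably homotopic as maps to some finite connected subcomplex
$K'\subset A$. So $\eta f\simeq\eta f'$ as maps to $QK'$. By Corollary 1.2, the
inclusion of $K'$ in $A$ extends over $QK'$.\fin

\begin{lem}
Let $f:K\to A$, and let $n$ be large enough for (\ref{fixed}) to hold. Let $K'$
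be any skeleton of $A_n$ containing $q_nf(K)$. There is a map $g:K'\to A$ such
that:
\begin{enumerate}
\item $g\circ q_nf\simeq f$;
\item for every $l\geq n$, the map $q_l\circ g$ extends up to homotopy to a
section $A_n\to A_l$ of the projection.
\end{enumerate}
\end{lem}

Proof: Let $\tilde\sigma:A_n\to QA$ be adjoint to $\sigma_n$. Since $K'$ is
finite, $\tilde\sigma|_{K'}\simeq Q\iota_m\circ b$ for some $m$ and some
$b:K'\to QX_m$. Put
$$g=r_m\circ b,\qquad t_l=r_{l,m}\circ Qq_l\circ\tilde\sigma:A_n\to A_l .$$
By Corollary 1.1, $q_lg\simeq t_l|_{K'}$. The projection of $t_l$ to $A_n$ is
$t_n$. As $\sigma_n$ is a section, $t_n\simeq r_{n,m}\eta\simeq\id$. This
proves 2.

By (\ref{fixed}), $\tilde\sigma q_nf\simeq\eta f$. Hence, for all $l\geq n$,
$$q_l\,g\,q_nf\simeq t_l\,q_nf\simeq r_{l,m}\circ Qq_l\circ\eta f\simeq q_lf .$$
Lemma 5 now gives 1.\fin

\begin{theo}
There is a homotopy equivalence
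$$\theta:A\longrightarrow\Omega_0^\infty\Big(\bigvee_{n\geq1}E_n\Big)$$
whose projection to $\Omega^\infty_0E_1=Q_0S^0$ is homotopic to $q_1$. In the
real case $A=BJ_\infty^+$ and the spectra are $2$-local. In the complex case
$A=(\hocolim_n\overline{\cal M}_{0,n+1}(\C)_{h\Sigma_n})^+$ and nothing is
localized.
\end{theo}

Proof: Denote the target by $A_\infty$. It is the limit of the $A_n$ under the
standard inclusions, which are injective on homotopy groups.

Using Lemma 6, choose inductively finite connected subcomplexes
$K_1\subset K_2\subset\ldots$ exhausting $A$, integers $n_1<n_2<\ldots$,
skeleta $K'_j$ of $A_{n_j}$ containing the $j$-skeleton and $q_{n_j}(K_j)$, and
maps $g_j:K'_j\to A$, such that
$$g_jq_{n_j}|_{K_j}\simeq\mbox{the inclusion of $K_j$ in $A$},
\qquad g_j(K'_j)\subset K_{j+1}.$$
Write $A_{n_{j+1}}=A_{n_j}\times W_j$, where $W_j$ is the product of the
$\Omega^\infty E_k$ for $n_j<k\leq n_{j+1}$. By Lemma 6, $q_{n_{j+1}}g_j$ is
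homotopic to the restriction of a map $(\id,c_j)$, where $c_j:A_{n_j}\to W_j$
is defined on the whole of $A_{n_j}$. Define self-equivalences $h_j$ of
$A_{n_j}$ by
$$h_1=\id,\qquad h_{j+1}(a,w)=\big(h_j(a),\,w-c_j(a)\big).$$
As maps $K'_j\to A_\infty$, we then have
\begin{equation}\label{shear}
h_{j+1}\,q_{n_{j+1}}\,g_j\simeq h_j|_{K'_j}.
\end{equation}

Let $\theta_j=h_jq_{n_j}|_{K_j}:K_j\to A_\infty$. Composing (\ref{shear}) with
$q_{n_j}$ gives $\theta_{j+1}|_{K_j}\simeq\theta_j$. By the homotopy extension
property there is a map $\theta:A\to A_\infty$ with
$\theta|_{K_j}\simeq\theta_j$ for all $j$. Formula (\ref{shear}) now reads
$\theta g_j\simeq h_j|_{K'_j}$.

Fix $i\geq1$. For $j>i$ we have $\pi_iK'_j=\pi_iA_{n_j}$, so the image of
$\theta_*$ contains $\pi_iA_{n_j}$. Hence $\theta_*$ is onto. Now let
$\gamma\in\pi_iK_j$, with $j>i$, and suppose that $\theta_*\gamma=0$. Then
$q_{n_j*}\gamma$ vanishes in $\pi_iA_{n_j}=\pi_iK'_j$. Applying $g_j$ shows
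that $\gamma$ vanishes in $\pi_iA$. Thus $\theta$ is an equivalence.

Each $h_j$ commutes with the projection to $A_1$. So $q_1$ and the projection
of $\theta$ are homotopic on every $K_j$. The groups $[\Sigma K_j,A_1]$ are
finite, so their $\lim^1$ vanishes, and the two maps are homotopic on $A$.\fin

\section{Further results}

\noindent{\bf 4.1 Homotopy groups of $BJ_\infty^+$.} We return to the real
case. Formula (\ref{defE}) gives $E_2=0$, and shows that $E_3$ is the fibre of
$\Si BJ_3\to\Si B\Sigma_3$. The group $J_3$ is the free product of the groups
of order two generated by $s_{1,2}$ and $s_{1,3}$. The inclusion
$\Sigma_2\subset\Sigma_3$ is a $2$-local homology equivalence. Hence
$E_3\simeq\Si\R P^\infty$, and Theorem 3 gives:

\begin{co}
The map $BJ_\infty^+\to(B\Sigma_\infty^+)_{(2)}$ has a section up to homotopy.
For $i\geq1$,
$$\pi_i(BJ_\infty^+)\cong\pi_i^s(S^0)_{(2)}\oplus\pi_i^s(\R P^\infty)\oplus
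\bigoplus_{n\geq4}\pi_i(E_n),$$
and every summand is a finite $2$-group.
\end{co}

\noindent{\bf 4.2 Algebras over the operad of stable curves.} A connected
$\cO$-algebra $Y$ is a retract of $F(Y)$. Theorem 2 therefore restricts the
homotopy type of every such algebra.

\begin{co}
A connected unital algebra over the operad
$\{\overline{\cal M}_{0,n+1}(\C)\}$ is a homotopy retract of an infinite loop
space. The same is true of the $2$-localization of a connected unital algebra
over $\{\overline{\cal M}_{0,n+1}(\R)\}$.
\end{co}

\noindent{\bf 4.3 The dyadic tower.} Let
$\widetilde{\cal M}_{0,2^\infty}(\R)=BPJ_{2^\infty}$ be the tower of double
covers of \cite{kap}, obtained by repeatedly doubling all the marked points
except the root. Corollary 2 of the arXiv text of \cite{kap} states that it is
homologically equivalent to a loop space. That statement needs correction.

\begin{pr}
No map from $\widetilde{\cal M}_{0,2^\infty}(\R)$ to a connected $H$-space is a
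rational homology equivalence.
\end{pr}

Proof: The forgetful maps retract the tower onto
$\widetilde{\cal M}_{0,5}(\R)$ (\cite{kap}, proof of Proposition 4), which is a
closed connected surface of Euler characteristic $-6$. On this surface, and
hence on the tower, there are linearly independent classes $a,b\in H^1(-,\Q)$
with $ab=0$. This is impossible in a connected $H$-space. Indeed, choose two
loops on which $(a,b)$ has non-zero determinant. Their product is a map from a
torus, on which $ab\neq0$.\fin

\section{Concluding remarks}

The equivalence $\theta$ is an equivalence of spaces and depends on choices. We
do not claim that it respects the loop structure coming from juxtaposition of
quasi-braids. A geometric construction of the deloopings, in terms of families
of curves, remains to be found.

The spectra $E(n)$ are finite, and Theorem 2 gives the mod $2$ homology of
their homotopy orbits. Their attaching maps would determine the integral
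homology of all the $J_n$. Finally, our argument uses the freeness of
$\coprod BJ_n$ as an $\cO$-algebra. It does not cover the quasi-braid
extensions of the groups of Thompson and Neretin constructed in \cite{kap}, and
we leave their homotopy types open.

\begin{thebibliography}{99}
\bibitem{am} M. Aguiar, S. Mahajan, {\it Bimonoids for hyperplane
arrangements}, Cambridge University Press, 2020.
\bibitem{ak} S. Ahearn, N. Kuhn, Product and other fine structure in polynomial
resolutions of mapping spaces, {\it Algebr. Geom. Topol.} 2 (2002), 591--647.
\bibitem{bp} M. Barratt, S. Priddy, On the homology of non-connected monoids
and their associated groups, {\it Comment. Math. Helv.} 47 (1972), 1--14.
\bibitem{bb} M. Basterra, I. Bobkova, K. Ponto, U. Tillmann, S. Yeakel,
Infinite loop spaces from operads with homological stability, {\it Adv. Math.}
321 (2017), 391--430.
\bibitem{cmt} F. Cohen, J. P. May, L. Taylor, Splitting of certain spaces $CX$,
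{\it Math. Proc. Cambridge Philos. Soc.} 84 (1978), 465--496.
\bibitem{co} R. Cohen, Stable proofs of stable splittings, {\it Math. Proc.
Cambridge Philos. Soc.} 88 (1980), 149--151.
\bibitem{djs} M. Davis, T. Januszkiewicz, R. Scott, Fundamental groups of
blow-ups, {\it Adv. Math.} 177 (2003), 115--179.
\bibitem{de} S. Devadoss, Tessellations of moduli spaces and the mosaic operad,
{\it Contemp. Math.} 239 (1999), 91--114.
\bibitem{do} A. Dold, Decomposition theorems for $S(n)$-complexes, {\it Ann. of
Math.} 75 (1962), 8--16.
\bibitem{ehkr} P. Etingof, A. Henriques, J. Kamnitzer, E. Rains, The cohomology
ring of the real locus of the moduli space of stable curves of genus 0 with
marked points, {\it Ann. of Math.} 171 (2010), 731--777.
\bibitem{fy} E. M. Feichtner, S. Yuzvinsky, Chow rings of toric varieties
defined by atomic lattices, {\it Invent. Math.} 155 (2004), 515--536.
\bibitem{go} T. Goodwillie, Calculus III: Taylor series, {\it Geom. Topol.} 7
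(2003), 645--711.
\bibitem{hk} A. Henriques, J. Kamnitzer, Crystals and coboundary categories,
{\it Duke Math. J.} 132 (2006), 191--216.
\bibitem{kap} C. Kapoudjian, From symmetries of the modular tower of genus zero
real stable curves to an Euler class for the dyadic circle, arXiv:math/0006055.
\bibitem{kw} A. Khoroshkin, T. Willwacher, Real moduli space of stable rational
curves revised, arXiv:1905.04499.
\bibitem{lu} J. Lurie, {\it Higher Algebra}, 2017.
\bibitem{ms} D. McDuff, G. Segal, Homology fibrations and the
``group-completion'' theorem, {\it Invent. Math.} 31 (1976), 279--284.
\bibitem{ra} E. Rains, The homology of real subspace arrangements, {\it J.
Topol.} 3 (2010), 786--818.
\bibitem{rw} O. Randal-Williams, `Group-completion', local coefficient systems
and perfection, {\it Q. J. Math.} 64 (2013), 795--803.
\bibitem{se} G. Segal, Configuration-spaces and iterated loop-spaces, {\it
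Invent. Math.} 21 (1973), 213--221.
\bibitem{sw} P. Selick, J. Wu, On natural coalgebra decompositions of tensor
algebras and loop suspensions, {\it Mem. Amer. Math. Soc.} 148 (2000).
\bibitem{ti} U. Tillmann, On the homotopy of the stable mapping class group,
{\it Invent. Math.} 130 (1997), 257--275.
\bibitem{yu} S. Yuzvinsky, Cohomology bases for the De Concini--Procesi models
of hyperplane arrangements and sums over trees, {\it Invent. Math.} 127 (1997),
319--335.
\bibitem{zh} J. Zhang, Explicit bases for the second integral homology of
cactus groups, arXiv:2611.26991.
\end{thebibliography}

\end{document}
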